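\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\def\RR{\mathbb R}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\Om{\Omega}
\def\oO{\overline\Omega}

\title{\sc Singular elliptic problems of higher order\\ without a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of $(-\Delta)^m u=p(d(x))g(u)+h(x)$, $m\ge2$, under Dirichlet conditions in an arbitrary smooth bounded domain. Here $d$ is the distance to the boundary and $g$ is nonincreasing, with any singularity at the origin. The Green function may change sign and solutions may have infinite energy. We prove that there is at most one solution, and that two explicit integral conditions are necessary and sufficient for solvability for every $h$. We also treat convection terms and obtain sharp boundary estimates. In particular, the clamped plate problem $\Delta^2u=u^{-\beta}$ has a unique classical solution in every smooth bounded domain if $1\le\beta<3$, and none if $\beta\ge3$. If $0<\beta<1$, there are domains without a solution in every dimension $N\ge5$.
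\end{abstract}

\section{Introduction}

Fix integers $N,m\ge2$ and a bounded domain $\Om\subset\RR^N$ of class $C^\infty$, and put $d(x)={\rm dist}(x,\partial\Om)$. The subject of this paper is the singular Dirichlet problem
$$
\left\{\begin{array}{ll}
(-\Delta)^m u=p(d(x))g(u)+h(x)\quad&\mbox{in }\Om,\\
u>0&\mbox{in }\Om,\\
u=o(d^{m-1})&\mbox{as }d(x)\to0.
\end{array}\right.\eqno(P)
$$
Our standing assumptions are the following.
\begin{itemize}
\item $g:(0,\infty)\to(0,\infty)$ is nonincreasing and locally H\"older continuous.
\item $p:(0,\infty)\to(0,\infty)$ is locally H\"older continuous.
\item $h\in L^\infty(\Om)$.
\end{itemize}
A solution is a positive function $u\in C(\Om)$ that satisfies the boundary condition and solves the equation in the sense of distributions. It belongs to $W^{2m,q}_{\rm loc}(\Om)$ for all $q<\infty$, and to $C^{2m}(\Om)$ if $h$ is locally H\"older continuous. For $u\in C^{m-1}(\oO)$ the boundary condition means $u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0$. We impose no condition on the energy of $u$.

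For $m=1$ the theory goes back to Crandall, Rabinowitz and Tartar \cite{crt}. The equation $-\Delta u=u^{-\beta}$ has a unique solution for every $\beta>0$, and Lazer and McKenna \cite{lm} showed that its energy is finite exactly when $\beta<3$. Extending work of Taliaferro \cite{tal} in one dimension, Dupaigne, Ghergu and R\u adulescu \cite{dgr} identified $\int_0^1tp(t)\,dt<\infty$ as the necessary and sufficient condition on the weight, also in the presence of a sublinear source and a sublinear convection term. These results rest on comparison arguments.

For $m\ge2$ such arguments are unavailable, since the Green function $G$ of $(-\Delta)^m$ changes sign in many domains, including elongated ellipses (see \cite{ggs}). The earlier work on $(P)$ known to us requires $G>0$. In a ball, existence was proved under sufficient conditions of Kato type by M\^aagli, Toumi and Zribi \cite{mtz}, Ben Othman \cite{bo} and Bachar \cite{ba}. Ghergu \cite{gh} proved existence and uniqueness for the clamped plate problem
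\begin{equation}\label{plate}
\Delta^2u=u^{-\beta},\quad u>0\quad\mbox{in }\Om,\qquad u=\partial_\nu u=0\quad\mbox{on }\partial\Om,
\end{equation}
when $0<\beta<1$ and $G>0$. Giacomoni, Prashanth and Warnault \cite{gpw} treated general domains under Navier conditions, for which the maximum principle holds.

We settle existence and uniqueness for $(P)$ in all smooth domains, in terms of two conditions. The first concerns the boundary:
$$
\int_0^1t^m\,p(t)\,g(\ep t^{m-1})\,dt<\infty\qquad\mbox{for every }\ep>0.\eqno(B)
$$
For $m=1$ this is the condition of \cite{dgr}. The second concerns the interior:
$$
\int_0^1k(r)\,g(r^2)\,r^{N-1}dr=\infty,\qquad
k(r)=\left\{\begin{array}{ll}
r^{2m-2-N}&\mbox{if }N>2m-2,\\
\log(e+1/r)&\mbox{if }N=2m-2,\\
1&\mbox{if }N<2m-2.
\end{array}\right.\eqno(I)
$$
For $m=2$ and $N\ge3$ it reads $\int_0^1g(s)\,ds=\infty$.

We prove that $(P)$ has at most one solution (Corollary \ref{uniq}), and that it is solvable for every $h$ if and only if $(B)$ and $(I)$ hold (Theorem \ref{main}). It is solvable for every $h\ge0$ if and only if $(B)$ holds together with either $(I)$ or $G\ge0$. Thus a strong singularity of $g$ is an exact substitute for the maximum principle. For \eqref{plate}, the hypothesis $G>0$ is superfluous when $1\le\beta<3$. In the range $\beta<1$ of \cite{gh} it cannot be dropped if $N\ge5$ (Theorem \ref{thplate}). For $2\le N\le4$ we prove this last statement only after adding a positive source to the equation.

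The main new tool is a positivity property of $(-\Delta)^m$ with a weight comparable to $d$ (Lemma \ref{weight}). It gives both uniqueness and the basic a priori estimate. The idea of replacing the maximum principle by weighted positivity is due to Maz'ya \cite{maz}, who used the fundamental solution as the weight. We also use the Green function estimates of \cite{grs,pul}, and the one-sided bound on $\Delta u$ familiar from the biharmonic obstacle problem \cite{cf,fr}. The counterexample for \eqref{plate} uses the perforated domains of Cioranescu and Murat \cite{cm}.

Section 2 treats $(P)$. In Section 3 we add a source and a convection term. Section 4 applies the results to pure powers and to \eqref{plate}.

\section{The problem $(P)$}

Write $L=(-\Delta)^m$, $D^ju$ for the tensor of derivatives of order $j$, and $(u)_B$ for the mean of $u$ over $B$. We use the linear theory in \cite{ggs} freely. Let $\vp>0$ be a first Dirichlet eigenfunction of $-\Delta$, so that $\vp\in C^\infty(\oO)$ and $\vp\asymp d$. Fix $\delta_0>0$ such that $d$ is smooth on $\{d\le\delta_0\}$. For small $\delta$ let $A_\delta=\{\delta<d<2\delta\}$, and let $0\le\eta_\delta\le1$ be smooth, equal to $0$ on $\{d\le\delta\}$ and to $1$ on $\{d\ge2\delta\}$, with $|D^j\eta_\delta|\le C_j\delta^{-j}$.

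Set $[x,y]=|x-y|+d(x)+d(y)$ and
$$
K(x,y)=\int_{|x-y|}^\infty\frac{t^{2m-N-1}\,dt}{(t+d(x)+d(y))^{2m}},\qquad H(x,y)=d(x)^md(y)^mK(x,y).
$$
We write $G\sigma$ and $H\sigma$ for the integrals of these kernels against $\sigma$. The following estimate is due to Grunau, Robert and Sweers \cite[Theorem 1]{grs} for $m=2$ and to Pulst \cite{pul} for $m\ge2$ (see also \cite{gru}): there are $c,C>0$ such that
\begin{equation}\label{green}
cH(x,y)-Cd(x)^md(y)^m\le G(x,y)\le CH(x,y)\qquad\mbox{for }x,y\in\Om.
\end{equation}
To match the form used there, note that $[x,y]^2\asymp|x-y|^2+d(x)d(y)$ and that $K$ is comparable to
$$
|x-y|^{2m-N}[x,y]^{-2m},\qquad [x,y]^{-N}\log\frac{2[x,y]}{|x-y|},\qquad [x,y]^{-N}
$$
for $N>2m$, $N=2m$ and $N<2m$ respectively. In every case
\begin{equation}\label{K}
c[x,y]^{-N}\le K(x,y)\le C|x-y|^{2-N}[x,y]^{-2}.
\end{equation}
It follows that $|G|\le CH$, that $H1\le Cd^m$, and that $\int_{\{d=t\}}K(x,y)\,dS(y)\asymp(t+d(x))^{-1}$ for $t\le\delta_0$. Hence, for any function $q\ge0$ and any $\delta\le\delta_0$,
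\begin{equation}\label{layer}
H\big(q(d){\bf 1}_{\{d\le\delta\}}\big)(x)\asymp d(x)^m\int_0^\delta\frac{t^mq(t)}{t+d(x)}\,dt .
\end{equation}

\subsection{A nonexistence result}

\begin{theorem}\label{repr}
Let $u$ solve $(P)$ and put $\sigma=p(d)g(u)$. Then $\int_\Om d^m\sigma<\infty$ and $u=G(\sigma+h)$.
\end{theorem}

For each $\ep>0$ we have $\sigma\ge p(d)g(\ep d^{m-1})$ near $\partial\Om$. This gives:

\begin{corollary}\label{nonex}
If $(B)$ fails, then $(P)$ has no solution, whatever $h$ is.
\end{corollary}

\begin{proof}[Proof of the theorem]
Let $\psi\in C^\infty(\oO)\cap H^m_0(\Om)$. Then $|L(\eta_\delta\psi)|\le C\delta^{-m}$ on $A_\delta$, while $\int_{A_\delta}u=o(\delta^m)$. Therefore
$$
\int_\Om\eta_\delta\psi\,(\sigma+h)=\int_\Om uL(\eta_\delta\psi)\longrightarrow\int_\Om uL\psi\qquad\mbox{as }\delta\to0.
$$
The choice $\psi=\vp^m$ and Fatou's lemma give the first assertion. The choice $\psi=G\phi$ with $\phi\in C_c^\infty(\Om)$ gives the second.
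\end{proof}

\subsection{A uniqueness result}

\begin{theorem}\label{stab}
Let $w\in C(\Om)$ satisfy $Lw\in L^1_{\rm loc}(\Om)$ and $w=o(d^{m-1})$. If $wLw\le wh$ a.e.\ for some $h\in L^\infty(\Om)$, then $\|w\|_{L^2}\le C\|h\|_{L^2}$, where $C=C(\Om,m)$.
\end{theorem}

Since $g$ is nonincreasing, this applies to the difference of two solutions.

\begin{corollary}\label{uniq}
If $u_1,u_2$ solve $(P)$ with data $h_1,h_2$, then $\|u_1-u_2\|_{L^2}\le C\|h_1-h_2\|_{L^2}$. In particular, $(P)$ has at most one solution.
\end{corollary}

The proof depends on two lemmas.

\begin{lem}\label{weight}
There are $\ep_0,c>0$ such that the weight $\rho=\vp/(\vp+\ep_0)$ satisfies
$$
\int_\Om D^mw\cdot D^m(\rho w)\ge c\int_\Om w^2\qquad\mbox{for all }w\in H^m_0(\Om).
$$
\end{lem}

\begin{proof}
We may take $w\in C_c^\infty(\Om)$. Put $z=w/(\vp+\ep_0)$. Then $\rho w=\vp z$ and $w=\vp z+\ep_0z$, so the left-hand side equals
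\begin{equation}\label{split}
\int_\Om|D^m(\vp z)|^2+\ep_0\int_\Om D^mz\cdot D^m(\vp z).
\end{equation}
By Leibniz' rule,
$$
D^mz\cdot D^m(\vp z)=\vp|D^mz|^2+\frac m2\nabla\vp\cdot\nabla|D^{m-1}z|^2+R.
$$
Here $R$ is a sum of products of a derivative of $\vp$, a derivative of $z$ of order $m$, and a derivative of $z$ of order at most $m-2$. Integrating the last two terms by parts once, we find that the second integral in \eqref{split} is at least $-C_1\|z\|_{H^{m-1}}^2$.

For $i\le m-1$ we have $|D^iz|\le C\sum_{j\le i}d^{\,j-i-1}|D^j(\vp z)|$. Hardy's inequality $\|d^{\,j-m}D^j\psi\|_{L^2}\le C\|D^m\psi\|_{L^2}$ in $H_0^m(\Om)$ then shows that the first integral in \eqref{split} is at least $c_1\|z\|_{H^{m-1}}^2$. The constants $c_1,C_1$ do not depend on $\ep_0$, and we take $\ep_0=c_1/(2C_1)$.
\end{proof}

\begin{lem}\label{cacc}
Let $w\in C(\Om)$ and $Lw\in L^1_{\rm loc}(\Om)$. Then $w\in H^m_{\rm loc}(\Om)$, and $\int D^mw\cdot D^m(\psi w)=\int\psi wLw$ for $\psi\in C_c^\infty(\Om)$. Moreover, for small $\delta$,
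\begin{equation}\label{caccin}
\sum_{j=0}^m\delta^{2j}\int_{A_\delta}|D^jw|^2\le C\int_{\{\delta/2<d<3\delta\}}\big(w^2+\delta^{2m}(wLw)^+\big).
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $w$ is smooth. Take $\zeta\in C_c^\infty(\Om)$ with $0\le\zeta\le1$ and $|D^j\zeta|\le C\delta^{-j}$. Put $I_0=\|w\|_{L^2({\rm supp}\,\zeta)}$ and $I_j=\delta^j\|\zeta^jD^jw\|_{L^2}$. Integration by parts gives $I_j^2\le CI_{j-1}(I_j+I_{j+1})$ for $1\le j<m$. By induction, $I_j\le\ep I_m+C_\ep I_0$ for $j<m$ and every $\ep>0$. The identity with $\psi=\zeta^{2m}$ gives
$$
I_m^2\le CI_m\sum_{j<m}I_j+\delta^{2m}\int\zeta^{2m}(wLw)^+ .
$$
Hence $\sum_jI_j^2\le CI_0^2+C\delta^{2m}\int\zeta^{2m}(wLw)^+$, which implies \eqref{caccin}. In general we apply this to the mollifications $w_\ep$, for which $w_\ep Lw_\ep\to wLw$ in $L^1_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of the theorem]
The right-hand side of \eqref{caccin} is $o(\delta^{2m-1})$. The function
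$$
D^m(\eta_\delta w)\cdot D^m(\rho\eta_\delta w)-D^mw\cdot D^m(\rho\eta_\delta^2w)
$$
vanishes outside $A_\delta$. On $A_\delta$ we have $|D^j\rho|\le C\delta^{1-j}$, so there it is bounded by $C\delta^{1-2m}\sum_{j\le m}\delta^{2j}|D^jw|^2$. Its integral is therefore $o(1)$. By Lemmas \ref{weight} and \ref{cacc},
$$
c\int_\Om\eta_\delta^2w^2\le\int_\Om\rho\eta_\delta^2\,wLw+o(1)\le\int_\Om|wh|+o(1).
$$
Now let $\delta\to0$.
\end{proof}

\subsection{Existence results for $(P)$}

We need two more tools. The first is a weighted form of the boundedness principle of potential theory. The nearest point argument in its proof is classical, see \cite{lan}.

\begin{lem}\label{dom}
Let $\omega:(0,\infty)\to(0,\infty)$ be nonincreasing, with $t\omega(t)$ nondecreasing. Let $\sigma\ge0$ vanish outside a relatively closed set $E\subset\Om$. If $H\sigma\le d^m\omega(d)$ on $E$, then $H\sigma\le Cd^m\omega(d)$ in $\Om$, where $C=C(\Om,m)$.
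\end{lem}

\begin{proof}
Let $\nu$ be the measure with density $d^m\sigma$, so that $\int K(z,\cdot)\,d\nu\le\omega(d(z))$ for $z\in E$. Fix $x\in\Om$ and set $\ell=d(x)$, $E_1=E\cap\{d\ge\ell/2\}$ and $E_2=E\setminus E_1$.

If $E_1\ne\emptyset$, let $z$ be a point of $E_1$ nearest to $x$. For $y\in E_1$ we have $|z-y|\le2|x-y|$ and $d(z)\le d(x)+|x-y|$. The definition of $K$ gives $K(x,y)\le CK(z,y)$. Thus
$$
\int_{E_1}K(x,\cdot)\,d\nu\le C\omega(\ell/2)\le2C\omega(\ell).
$$

If $z\in E_2$, the lower bound in \eqref{K} gives
$$
\nu\big(B_{10d(z)}(z)\big)\le Cd(z)^N\omega(d(z))\le Cd(z)^{N-1}\ell\,\omega(\ell).
$$
Let $r\ge\ell/2$. By Vitali's lemma there are disjoint balls $B_{2d(z_i)}(z_i)$, centered in $E_2\cap B_r(x)$, whose fivefold dilates cover this set. They lie in $B_{3r}(x)$, and each contains a part of $\partial\Om$ of area at least $c\,d(z_i)^{N-1}$. Hence $\sum_id(z_i)^{N-1}\le Cr^{N-1}$ and
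$$
\nu(E_2\cap B_r(x))\le Cr^{N-1}\ell\,\omega(\ell).
$$
For $y\in E_2$ we have $|x-y|\ge\ell/2$ and $K(x,y)\le C|x-y|^{-N}$. Summing over dyadic values of $r$ yields $\int_{E_2}K(x,\cdot)\,d\nu\le C\omega(\ell)$.
\end{proof}

Let $\Gamma$ be the standard radial fundamental solution of $L$. Its explicit form shows that on bounded sets
\begin{equation}\label{gamma}
|D^2\Gamma(x)|\le Ck(|x|),\qquad-\Delta\Gamma(x)\ge ck(|x|)-C.
\end{equation}

\begin{lem}\label{local}
Let $B'\Subset B$ be balls. Suppose that $Lu=\sigma+h$ in $B$, where $\sigma\ge0$ is locally bounded and $\|u\|_{L^1(B)}+\|h\|_\infty\le M$. Then $\int_{B'}\sigma\le CM$ and
\begin{equation}\label{lap}
\Delta u(x)\le CM-c\int_{B'}k(|x-y|)\sigma(y)\,dy\qquad\mbox{for }x\in B'.
\end{equation}
In particular,
\begin{equation}\label{mean}
(u)_{B_r(x)}\le u(x)+CMr^2\qquad\mbox{whenever }B_r(x)\subset B'.
\end{equation}
\end{lem}

\begin{proof}
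Take a ball $B''$ with $B'\Subset B''\Subset B$. Testing the equation with a cutoff function gives $\int_{B''}\sigma\le CM$. The function $u-\Gamma*((\sigma+h){\bf 1}_{B''})$ is polyharmonic in $B''$ with $L^1$ norm at most $CM$, so its second derivatives are bounded by $CM$ in $B'$. Now use \eqref{gamma}.
\end{proof}

Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item[{\rm (i)}] Problem $(P)$ is solvable for some $h$ if and only if $(B)$ holds.
\item[{\rm (ii)}] It is solvable for every $h$ if and only if $(B)$ and $(I)$ hold.
\item[{\rm (iii)}] It is solvable for every $h\ge0$ if and only if $(B)$ holds and at least one of the conditions $(I)$, $G\ge0$ holds.
\end{enumerate}
The equivalences remain true if $h$ is required to be H\"older continuous, and also strictly positive in {\rm (iii)}.
\end{theorem}

\begin{proof}
In view of Corollary \ref{nonex}, we assume $(B)$ throughout. Steps 1--4 prove existence and Steps 5--6 prove nonexistence.

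\medskip\noindent{\it Step 1: Approximation and a mass bound.}
Consider
$$
Lu_n=\sigma_n+h,\qquad u_n\in H_0^m(\Om),\qquad\sigma_n=\min\{p(d),n\}\,g(u_n^++1/n)+nu_n^-.
$$
The nonlinearity is continuous, nonincreasing and of linear growth in $u_n$. Minimizing a convex functional gives a solution, and $u_n\in W^{2m,q}(\Om)$ for all $q<\infty$. Note that $\sigma_n\ge0$, and that $\sigma_n\le p(d)g(s)$ wherever $u_n\ge s>0$.

Let $b\ge0$ satisfy $Gh\ge-bd^m$; one can always take $b=C\|h\|_\infty$. Write $\sigma_n=\sigma'+\sigma''$, where $\sigma''=\sigma_n{\bf 1}_E$ and $E=\{u_n\le d^{m-1}\}$. Since $\sigma'\le p(d)g(d^{m-1})$, condition $(B)$ and \eqref{layer} give
\begin{equation}\label{good}
\int_\Om d^m\sigma'\le C,\qquad H\sigma'\le Cd^{m-1}.
\end{equation}
So the function $v=G\sigma''=u_n-G\sigma'-Gh$ satisfies $v\le C(1+b)d^{m-1}$ on $E$. Put $M=\int\vp^m\sigma''$. Then $M=\int vL(\vp^m)\le C\|v\|_{L^2}$. Since $\rho\le Cd$, Lemma \ref{weight} yields
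$$
cM^2\le\int_\Om\rho\,v\,\sigma''\le C(1+b)M.
$$
Together with \eqref{green} this gives
\begin{equation}\label{mass}
\int_\Om d^m\sigma_n\le C(1+b),\qquad u_n\ge Gh+cH\sigma_n-C_0(1+b)d^m,
\end{equation}
with constants independent of $n$ and $h$.

\medskip\noindent{\it Step 2: Upper bounds.}
Let $R\ge\|h\|_\infty$. By \eqref{mass}, $H\sigma''\le C(1+R)d^{m-1}$ on $E$. By Lemma \ref{dom} such a bound holds in all of $\Om$. With \eqref{good} we get
\begin{equation}\label{upper}
|u_n|\le C(1+R)d^{m-1}.
\end{equation}
Next fix $\ep>0$, and let $\delta=\delta(\ep,R)$ be small. Split $\sigma_n=\sigma^1+\sigma^2+\sigma^3$ according to the sets
$$
\{d\le\delta,\ u_n>\ep d^{m-1}\},\qquad\{d\le\delta,\ u_n\le\ep d^{m-1}\},\qquad\{d>\delta\}.
$$
By \eqref{layer} and $(B)$,
$$
H\sigma^1\le Cd^{m-1}\int_0^\delta t^mp(t)g(\ep t^{m-1})\,dt\le\ep d^{m-1}.
$$
On the second set, \eqref{mass} gives $cH\sigma^2\le(\ep+C(1+R)\delta)d^{m-1}\le2\ep d^{m-1}$. Hence $H\sigma^2\le C\ep d^{m-1}$ in $\Om$ by Lemma \ref{dom}. Finally, $H\sigma^3\le C(1+R)\delta^{-N}d^m$ on $\{d<\delta/2\}$ by \eqref{K} and \eqref{mass}. We conclude that
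\begin{equation}\label{small}
u_n^+=o(d^{m-1})\quad\mbox{as }d\to0,\quad\mbox{uniformly in $n$ and for }\|h\|_\infty\le R.
\end{equation}

\medskip\noindent{\it Step 3: Lower bounds.}
We claim that $\liminf_n\min_Qu_n>0$ for every compact $Q\subset\Om$ in each of the following cases:
$$
{\rm (a)}\ \ Gh\ge(C_0+1)d^m;\qquad{\rm (b)}\ \ G\ge0\mbox{ and }h\ge0;\qquad{\rm (c)}\ \ (I)\mbox{ holds}.
$$
In case (a), \eqref{mass} with $b=0$ gives $u_n\ge d^m$. In case (b), \eqref{upper} gives $\sigma_n\ge c\min\{p(d),1\}$, so $u_n\ge c\,G(\min\{p(d),1\})>0$.

In case (c), suppose that along a subsequence $x_n\to x_0\in\Om$ and $\limsup u_n(x_n)\le0$. By \eqref{upper}, Lemma \ref{local} applies near $x_0$ uniformly in $n$. By \eqref{mass}, $u_n^-\to0$ in $L^1_{\rm loc}$. So \eqref{mean}, applied in $B_{2r}(x_n)$, shows that for each fixed small $r$
$$
(u_n^+)_{B_r(x_0)}\le Cr^2\qquad\mbox{for large }n.
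$$
By Chebyshev's inequality, for large $n$ we have $u_n^++1/n\le C_1r^2$ on at least half of $B_r(x_0)\setminus B_{r/2}(x_0)$, with $C_1$ independent of $r$. The integral of $\sigma_n$ over this annulus is then at least $cr^Ng(C_1r^2)$. Let $r_j=2^{-j}r_0$ with $r_0$ small, and fix $J$. By \eqref{lap}, for large $n$,
$$
\Delta u_n\le C-c\sum_{j=0}^Jk(2r_j)\,r_j^N\,g(C_1r_j^2)\qquad\mbox{in }B_{r_J}(x_0).
$$
By $(I)$ we can choose $J$ so that the right-hand side is at most $-1$. The mean of $u_n$ over $B_{r_J/2}(x_n)$ is then at most $u_n(x_n)-cr_J^2$. This contradicts $u_n^-\to0$ in $L^1_{\rm loc}$.

\medskip\noindent{\it Step 4: Passage to the limit.}
In all three cases $\sigma_n$ is locally bounded, uniformly in $n$. By interior estimates, a subsequence of $(u_n)$ converges locally uniformly to a positive solution $u$ of the equation. It inherits \eqref{mass}, \eqref{upper} and \eqref{small}, so it solves $(P)$. Case (a) occurs for $h=AL(\vp^m)$, where $A$ is fixed so that $A\vp^m\ge(C_0+1)d^m$. This proves (i) and the sufficiency in (ii) and (iii).

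\medskip\noindent{\it Step 5: Necessity in {\rm (ii)}.}
It suffices to apply the next lemma to $w=\vp^m|x-x_0|^2$.

\begin{lem}\label{touch}
Assume that $(B)$ holds and $(I)$ fails. Let $w\in C^{2m,1/2}(\oO)\cap H_0^m(\Om)$ satisfy $w(x_0)=0$ and $w\ge c\,d^m|x-x_0|^2$ for some $x_0\in\Om$. Then for every large $\Lambda$ there is a H\"older continuous $h_\Lambda$ for which $(P)$ has no solution, and $\|h_\Lambda-\Lambda Lw\|_\infty$ is bounded independently of $\Lambda$.
\end{lem}

\begin{proof}
Let $x_0=0$ and fix a ball $B\Subset\Om$ centered at $0$. By case (a), $(P)$ has a solution $u_1=\Lambda w+v_1$ for the datum $h_1=L(\Lambda w+A\vp^m)$. By \eqref{mass} with $b=0$, we have $v_1\ge d^m$ and $\int d^mp(d)g(u_1)\le C$. Also $v_1=A\vp^m+G(p(d)g(u_1))$ and $g(u_1)\le g(d^m)$. Hence $v_1$ is bounded in $C^{2m-1}(\overline B)$, uniformly in $\Lambda$.

Next we construct a local solution that vanishes at $0$. By monotonicity,
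$$
k(|x-y|)g(|y|^2)\le k(|y|)g(|y|^2)+k(|x-y|)g(|x-y|^2).
$$
Since $(I)$ fails, \eqref{gamma} provides $M$ such that $|D^2(\Gamma*\sigma)|\le M$ in $B$ whenever $0\le\sigma\le p(d)g(|x|^2){\bf 1}_B$. Let $\Lambda$ be so large that $\Lambda w\ge(M+1)|x|^2$ in $B$. For $v\in C(\overline B)$ with $|v|\le M|x|^2$, let $Tv$ be the function $\Gamma*(p(d)g(\Lambda w+v){\bf 1}_B)$ minus its first order Taylor polynomial at $0$. Then $|D^2Tv|\le M$ and $|Tv|\le M|x|^2$. The map $T$ is compact, and it is continuous by dominated convergence. Schauder's theorem gives a fixed point $v_2$. The function $u_2=\Lambda w+v_2$ satisfies $u_2(0)=0$, $u_2\ge|x|^2$ and $Lv_2=p(d)g(u_2)\in L^1(B)$.

Let $\chi\in C_c^\infty(B)$, with $0\le\chi\le1$ and $\chi=1$ near $0$. Put
$$
u=\chi u_2+(1-\chi)u_1,\qquad h_\Lambda=Lu-p(d)g(u).
$$
Then $h_\Lambda=\Lambda Lw$ near $0$, and $h_\Lambda=h_1$ off the support of $\chi$. In the remaining region $u,u_1,u_2\ge c$, and the functions $Lv_i$ and $D^jv_i$, $j<2m$, are bounded uniformly in $\Lambda$. So $h_\Lambda-\Lambda Lw$ is uniformly bounded, and $h_\Lambda$ is H\"older continuous. If $\tilde u$ solved $(P)$ with the datum $h_\Lambda$, then $(\tilde u-u)L(\tilde u-u)\le0$. Theorem \ref{stab} would give $\tilde u=u$, which is impossible because $u(0)=0$.
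\end{proof}

\noindent{\it Step 6: Necessity in {\rm (iii)}.}
Suppose that $(I)$ fails and that $G$ takes a negative value. It is enough to find $w$ as in Lemma \ref{touch} with $Lw>0$ on $\oO$, since then $h_\Lambda>0$ for large $\Lambda$.

Call a locally Lipschitz function $\sigma$ admissible if $\sigma\ge cd^{-m}$ and $\int d^m\sigma<\infty$. The truncations $\sigma_j=\min\{\sigma,j\}$ are then positive and Lipschitz on $\oO$, and $G\sigma_j\to G\sigma$ locally uniformly. By \eqref{green} and \eqref{layer},
$$
G\sigma_j\ge d^m\Big(c\int_{t_j}^{\delta_0}\frac{dt}{t+d}-C\Big),\qquad\mbox{where }t_j\to0.
$$
So for large $j$ we have $G\sigma_j\ge d^m$ in a neighborhood of $\partial\Om$ that does not depend on $j$.

There is an admissible $\sigma$ with $G\sigma>0$. Indeed, the pair $\tilde p(t)=t^{N(m-1)-m}$, $\tilde g(s)=s^{-N}$ satisfies $(B)$ and $(I)$. The corresponding solution $U$ with $h=0$ obeys $U\le Cd^{m-1}$, and we take $\sigma=LU$. There is also an admissible $\sigma$ for which $G\sigma$ is negative somewhere. Take $\sigma=\phi+\tau d^{-m}$, where $0\le\phi\in C_c^\infty(\Om)$, $G\phi$ is negative somewhere and $\tau>0$ is small.

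By truncation we obtain $w_0,w_1\in C^{2m,1/2}(\oO)\cap H_0^m(\Om)$ with $Lw_i>0$ on $\oO$ and $w_i\ge d^m$ near $\partial\Om$, such that $w_0>0$ and $\min w_1<0$. Some convex combination $\bar w$ of them is nonnegative and vanishes at a point $x_0\in\Om$. For small $\ep>0$, the function $w=\bar w+\ep\vp^m|x-x_0|^2$ has the required properties.
\end{proof}

\section{The problem with a convection term}

We turn to the counterpart of the convection problem in \cite{dgr}:
$$
\left\{\begin{array}{ll}
(-\Delta)^m u=p(d(x))g(u)+\lambda f(x,u)+\mu|\nabla u|^a\quad&\mbox{in }\Om,\\
u>0&\mbox{in }\Om,\\
u=o(d^{m-1})&\mbox{as }d(x)\to0.
\end{array}\right.\eqno(Q)
$$
Here $\lambda,a>0$ and $\mu\in\RR$. The function $f:\oO\times[0,\infty)\to[0,\infty)$ is locally H\"older continuous, nondecreasing in $s$ and positive for $s>0$, and $f(x,s)/s\to0$ uniformly as $s\to\infty$. Solutions are sought in $C^{2m}(\Om)\cap C^1(\oO)$. In this section we assume
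$$
p(s)\le Cp(t)\qquad\mbox{for }t/2\le s\le2t,\quad0<t<1.\eqno(p1)
$$
Condition $(B)$ is again necessary, by Corollary \ref{nonex}.

\begin{theorem}\label{conv}
Assume $(B)$, $(I)$ and $(p1)$.
\begin{enumerate}
\item[{\rm (i)}] If $0<a<1$, then $(Q)$ has a solution for every $\mu\in\RR$.
\item[{\rm (ii)}] If $a\ge1$, then $(Q)$ has a solution for small $|\mu|$. If $a>1$, it has none for large $\mu>0$.
\end{enumerate}
\end{theorem}

The proof requires an interior estimate that does not depend on the nonlinearity. It is a semilinear analogue of Frehse's estimate \cite{fr} for the obstacle problem.

\begin{lem}\label{c11}
Let $u\in C^2(B_4)$ be a bounded solution of $Lu=P(x)\Phi(u)+h$, where $1\le P\le P_0$ and $\Phi\ge0$ is continuous and nonincreasing on the range of $u$. Then
$$
|\nabla u(0)|+|D^2u(0)|\le C(\|u\|_\infty+\|h\|_\infty),\qquad C=C(N,m,P_0).
$$
\end{lem}

\begin{proof}
Normalize so that $\|u\|_\infty+\|h\|_\infty\le1$. By Lemma \ref{local}, $\Delta u\le C$ in $B_3$. Put $e(r)=u(0)-\min_{\overline B_r}u\le2$. If $e(r)<2r^2$ for all $r\in(0,1]$, then $\nabla u(0)=0$ and $D^2u(0)\ge-4\,{\rm Id}$, and the bound on $\Delta u$ finishes the proof.

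Otherwise let $r$ be the largest number in $(0,1]$ with $e(r)\ge2r^2$. Then $e(r)=2r^2$ and $e(3r)\le18r^2$. The function $v(x)=2+r^{-2}(u(rx)-u(0))$ satisfies
$$
v(0)=2,\qquad\min_{\overline B_1}v=0,\qquad v\ge-16\ \mbox{ and }\ \Delta v\le C\ \mbox{ in }B_3.
$$
Hence $\|v\|_{L^1(B_3)}\le C$. It solves an equation of the same type, with a nonlinearity $\tilde\Phi$ and a datum bounded by $1$. By Lemma \ref{local}, $\int_{B_2}\tilde\Phi(v)\le C$.

Let $0<\ep<1$, and let $y\in\overline B_1$ be a zero of $v$. For some $s=s(\ep)\le1$ we have $(v)_{B_s(y)}\le\ep/2$. Since $v\ge-16$, the set $\{v\le\ep\}$ fills a fraction at least $\ep/34$ of $B_s(y)$. Therefore $\tilde\Phi(\ep)\le C_\ep$.

Let $z$ be a point of $\{v\le\ep\}$ nearest to the origin, and let $\ell=|z|\in(0,1]$. Then $|Lv|\le C_\ep$ in $B_\ell$. If $\ell\le1/3$, then $B_\ell\subset B_{2\ell}(z)\subset B_1$, where $v\ge0$. Thus $(|v|)_{B_\ell}\le2^N(\ep+C\ell^2)$, and the interior estimate for $L$ gives
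$$
2=v(0)\le C\Big((|v|)_{B_\ell}+\ell^{2m}\sup_{B_\ell}|Lv|\Big)\le C_1\ep+C_\ep\ell^2,
$$
with $C_1>1$ independent of $\ep$. Taking $\ep=1/C_1$, we get $\ell\ge c$ in all cases. Interior estimates in $B_c$ now bound $\nabla v(0)$ and $D^2v(0)$, and the lemma follows.
\end{proof}

Under $(p1)$, rescaling the lemma shows that every solution of $(P)$ satisfies
\begin{equation}\label{grad}
d(x)|\nabla u(x)|+d(x)^2|D^2u(x)|\le C\sup_{B_{d(x)/2}(x)}u+Cd(x)^{2m}\|h\|_\infty.
\end{equation}

\begin{corollary}\label{classical}
Under $(p1)$, solutions of $(P)$ belong to $C^1(\oO)$, and to $C^2(\oO)$ if $m\ge3$.
\end{corollary}

\begin{proof}[Proof of the theorem]
Let $Sh$ denote the solution of $(P)$. By \eqref{upper}, \eqref{small} and \eqref{grad}, we have $\|Sh\|_{C^1(\oO)}\le C(1+\|h\|_\infty)$, and $S$ maps bounded sets to relatively compact subsets of $C^1(\oO)$. Corollary \ref{uniq} then shows that $S$ is continuous. So the map
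$$
h\longmapsto\lambda f(\cdot,Sh)+\mu|\nabla Sh|^a
$$
is continuous and compact on $C(\oO)$. For large $R$ it sends the ball of radius $R$ into the ball of radius $R/2+C|\mu|R^a$. Schauder's theorem gives the existence statements.

Now let $a>1$ and $\mu>0$, and let $u$ solve $(Q)$. Take $\psi=\zeta^j$, where $0\le\zeta\in C_c^\infty(\Om)$, $\zeta\not\equiv0$ and $j$ is a large integer. On the support of $\psi$ we have $p(d)g(s)+\lambda f(x,s)\ge c$ for all $s>0$. By Young's inequality,
$$
c\int\psi+\mu\int\psi|\nabla u|^a\le\int|\nabla u|\,|\nabla\Delta^{m-1}\psi|\le\mu\int\psi|\nabla u|^a+C\mu^{-1/(a-1)}.
$$
This bounds $\mu$ from above.
\end{proof}

\section{An application}

\subsection{Pure powers}

Let $p(t)=t^{-\alpha}$ and $g(s)=s^{-\beta}$, where $\alpha\in\RR$ and $\beta>0$. Put $\gamma=(2m-\alpha)/(1+\beta)$.

\begin{theorem}\label{power}
\begin{enumerate}
\item[{\rm (i)}] If $\alpha+(m-1)\beta\ge m+1$, then $(P)$ has no solution.
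\item[{\rm (ii)}] If $\alpha+(m-1)\beta<m+1$, then $(P)$ is solvable for every $h$ if and only if $\beta\ge\min\{m-1,N/2\}$. For any $\beta>0$, a solution $u$ satisfies:
\begin{enumerate}
\item[{\rm (ii1)}] $u\asymp d^\gamma$ if $\alpha+m\beta>m$;
\item[{\rm (ii2)}] $u\asymp d^m(\log(e+1/d))^{1/(1+\beta)}$ if $\alpha+m\beta=m$;
\item[{\rm (ii3)}] $u\le Cd^m$ if $\alpha+m\beta<m$.
\end{enumerate}
Moreover, $u\in H_0^m(\Om)$ if and only if $\gamma>m-1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements on solvability follow from Theorem \ref{main}. In the three cases, let $\omega(t)$ be $t^{\gamma-m}$, $(\log(e+1/t))^{1/(1+\beta)}$ and $1$ respectively. In the first case $m-1<\gamma<m$, so $\omega$ is always as in Lemma \ref{dom}. Put $\theta=d^m\omega(d)$ and $\sigma=d^{-\alpha}u^{-\beta}$. From \eqref{layer}, Theorem \ref{repr} and \eqref{green} we get
$$
H(d^{-\alpha}\theta^{-\beta})\asymp\theta,\qquad cH\sigma-Cd^m\le u\le CH\sigma+Cd^m.
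$$
Let $E=\{u\le\theta\}$. The first relation gives $H(\sigma{\bf 1}_{\Om\setminus E})\le C\theta$. The second gives $H(\sigma{\bf 1}_E)\le C\theta$ on $E$, and hence in $\Om$ by Lemma \ref{dom}. So $u\le C\theta$. In turn $\sigma\ge cd^{-\alpha}\theta^{-\beta}$, and therefore $u\ge c\theta-Cd^m$. In the first two cases $\omega(0+)=\infty$, and the lower bound follows.

If $\gamma>m-1/2$, these estimates and Theorem \ref{repr} give $u/d^m\in L^2$ and $uLu\in L^1$. Summing \eqref{caccin}, divided by $\delta^{2m}$, over dyadic $\delta$ gives $d^{\,j-m}D^ju\in L^2$ for $j\le m$. Hence $\eta_\delta u\to u$ in $H^m$. If $\gamma\le m-1/2$, then $u/d^m\notin L^2$ by (ii1), and Hardy's inequality shows that $u\notin H_0^m(\Om)$.
\end{proof}

\subsection{The clamped plate}

\begin{theorem}\label{thplate}
Consider solutions $u\in C^4(\Om)\cap C^1(\oO)$ of \eqref{plate}.
\begin{enumerate}
\item[{\rm (i)}] If $\beta\ge3$, there is no solution in any smooth bounded domain.
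\item[{\rm (ii)}] If $1\le\beta<3$, there is exactly one solution in every smooth bounded domain. It belongs to $H_0^2(\Om)$ if and only if $\beta<5/3$.
\item[{\rm (iii)}] If $0<\beta<1$ and $N\ge5$, there is a smooth bounded domain with no solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Theorem \ref{power} and Corollaries \ref{uniq} and \ref{classical}.

To prove (iii), suppose that every smooth bounded domain $\Om$ carries a solution $u_\Om$. By Theorem \ref{power}, $u_\Om\in H_0^2(\Om)$; we extend it by zero. Let $0\le\phi\in H_0^2(\Om)$. Testing with $\eta_\delta\phi$ and using Hardy's inequality, we get $\int\Delta u_\Om\Delta\phi=\int_\Om u_\Om^{-\beta}\phi$. For $J(\phi)=\int\big(\frac12|\Delta\phi|^2-\frac{\phi^{1-\beta}}{1-\beta}\big)$ this gives
\begin{equation}\label{breg}
J(\phi)-J(u_\Om)=\frac12\int|\Delta(\phi-u_\Om)|^2+\int_\Om\Theta(\phi,u_\Om),
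\end{equation}
where $\Theta(r,s)=s^{-\beta}(r-s)-(r^{1-\beta}-s^{1-\beta})/(1-\beta)\ge0$. So $u_\Om$ is the unique minimizer of $J$ among nonnegative functions in $H_0^2(\Om)$.

\medskip\noindent{\it Step 1: A limit problem.}
Let $X$ be the completion of $C_c^\infty(\RR^N)$ in the norm $\|\Delta z\|_{L^2}=\|D^2z\|_{L^2}$. Put $\Sigma=\{1<|x|<2\}$ and, for $t\ge0$,
$$
\mathcal E_t(z)=\int_{\RR^N}|\Delta z|^2+t\int_\Sigma(1-z)^2.
$$
Let $1-W_t$ minimize $\mathcal E_t$ on $X$, and let $1-w_t$ minimize it on $\{z\in X:z\le1\}$. Both minimizers are unique, hence radial. They depend continuously on $t$ in $X$, hence uniformly on $\{|x|\ge1/4\}$. We have $\Delta^2W_t=-t{\bf 1}_\Sigma W_t$, so $W_t=W_t(0)+b_t|x|^2$ in $B_1$. Moreover, $W_t$ depends analytically on $t$, and $W_0=1$.

If $t>0$ and $W_t\ge0$, then $\Delta W_t$ is the Newtonian potential of $t{\bf 1}_\Sigma W_t\not\equiv0$. In that case $b_t>0$ and $W_t$ is radially increasing.

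The inequality $W_t\ge0$ cannot hold for all $t$. Indeed, $\min\mathcal E_t$ is bounded, so $W_t\to0$ in $L^2(\Sigma)$ as $t\to\infty$, and $\Delta W_t\to0$ in $\Sigma$ in the sense of distributions. If $W_t\ge0$, then $\Delta W_t\ge ct\int_\Sigma W_t$ on $\Sigma$, so $t\int_\Sigma W_t\to0$. But then $\|\Delta W_t\|_{L^2}^2=t\int_\Sigma W_t(1-W_t)\to0$, which forces $W_t\to1$ in $L^2(\Sigma)$.

Hence $t_*=\inf\{t:\inf W_t<0\}$ lies in $(0,\infty)$. The function $W_*=W_{t_*}$ is nonnegative and equals $w_{t_*}$, and $b_*=b_{t_*}>0$. We can choose $0<t_0<t_*<t_1$, arbitrarily close to $t_*$, so that
\begin{equation}\label{ends}
\inf w_{t_0}>0,\qquad w_{t_1}\mbox{ is not biharmonic in }B_{1/2}.
\end{equation}
The first property is available because the zeros of $t\mapsto W_t(0)$ are isolated. For the second, take $t_1$ with $\inf W_{t_1}<0$, so close to $t_*$ that $w_{t_1}\ge c>0$ for $|x|\ge1/4$. If $w_{t_1}$ were biharmonic in $B_{1/2}$, it would satisfy the unconstrained Euler equation everywhere. It would then equal $W_{t_1}$, which is impossible.

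\medskip\noindent{\it Step 2: Perforated domains.}
Let $\kappa=\min\{\|\Delta z\|_{L^2}^2:z\in X,\ z=1\mbox{ on }B_1\}$. For $|x|\ge1$ the minimizer is $\frac{N-2}2|x|^{4-N}-\frac{N-4}2|x|^{2-N}\in(0,1]$. Cutting it off gives compactly supported functions $\psi\in C^{1,1}$ with $0\le\psi\le1$, $\psi=1$ on $B_1$ and $\|\Delta\psi\|_{L^2}^2$ arbitrarily close to $\kappa$. We also have
\begin{equation}\label{cap}
\int_{B_R}|D^2v|^2\ge(\kappa-o(1))\,(v)_{B_R}^2\quad\mbox{as }R\to\infty,
\end{equation}
uniformly for $v\in H^2(B_R)$ vanishing on $B_1$. To see this, average over rotations, so that $v$ is radial and $(\nabla v)_{B_R}=0$, and normalize $(v)_{B_R}=1$. Along a sequence with bounded left-hand side, the Sobolev--Poincar\'e inequality bounds $\nabla v$ in $L^{2N/(N-2)}(B_R)$ and $1-v$ in $L^{2N/(N-4)}(B_R)$. A weak limit of $1-v$ is then a competitor for $\kappa$.

Let $Y_n$ be the set of centers of those cubes of the grid of mesh $1/n$ that lie in $\Sigma$. For $t\in[t_0,t_1]$ and large $n$, define
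$$
\Om_{n,t}=B_n\setminus\bigcup_{y\in Y_n}\overline{B_r(y)},\qquad\mbox{where }\kappa r^{N-4}=tn^{-N}.
$$
Since $r=o(1/n)$, this is a smooth domain. Divide $u_{B_n}$ and $u_{\Om_{n,t}}$ by $u_{B_n}(0)=n^{4/(1+\beta)}u_{B_1}(0)$, and call the results $V_n$ and $v_{n,t}$. In their domains they solve $\Delta^2v=\ep_nv^{-\beta}$, where $\ep_n=u_{B_n}(0)^{-1-\beta}\to0$. Also $V_n\to1$ in $C^2_{\rm loc}$. We claim that
\begin{equation}\label{homog}
v_{n,t}\to w_t\quad\mbox{in }L^2_{\rm loc}(\RR^N),\quad\mbox{uniformly for }t\in[t_0,t_1].
\end{equation}

Let $s_n\to t$ in $[t_0,t_1]$, and put $v_n=v_{n,s_n}$ and $z_n=V_n-v_n$. Minimality in $\Om_{n,s_n}$ and \eqref{breg} in $B_n$ give
$$
\|\Delta z_n\|_{L^2}^2\le\|\Delta(V_n-\phi)\|_{L^2}^2+2\ep_n\int_{B_n}\Theta(\phi,V_n)\qquad\mbox{for }0\le\phi\in H_0^2(\Om_{n,s_n}).
$$
Take $\phi=V_n(1-\zeta)(1-\psi_n)$, where $\zeta\in C_c^\infty(\RR^N)$, $\zeta\le1$ and $\psi_n=\sum_{y\in Y_n}\psi((\cdot-y)/r)$. The last term tends to $0$, since its integrand is bounded and supported in a fixed ball. Moreover $\psi_n\to0$ strongly in $H^1$ and weakly in $H^2$, and $|\Delta\psi_n|^2$ converges weakly as a measure to $t\kappa^{-1}\|\Delta\psi\|_{L^2}^2{\bf 1}_\Sigma$. Optimizing in $\psi$ and $\zeta$ gives
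\begin{equation}\label{limsup}
\limsup\|\Delta z_n\|_{L^2}^2\le\mathcal E_t(1-w_t).
\end{equation}
Along a subsequence, $z_n\rightharpoonup z$ in $X$ with $z\le1$. Let $O_n=\bigcup_{y\in Y_n}B_{\vartheta/n}(y)$, where $0<\vartheta<1/2$. By \eqref{cap}, rescaled, and Poincar\'e's inequality on the cubes,
$$
\int_{O_n}|D^2v_n|^2\ge(t-o(1))\sum_{y\in Y_n}n^{-N}(v_n)^2_{B_{\vartheta/n}(y)}\longrightarrow t\int_\Sigma(1-z)^2.
$$
Now $D^2V_n\to0$ uniformly on $\Sigma$. Since $|O_n|\le C\vartheta^N$, we also have $\sup_n\int_{O_n}|D^2z|^2\to0$ as $\vartheta\to0$. Hence $\liminf\|D^2(z_n-z)\|_{L^2}^2\ge t\int_\Sigma(1-z)^2$. By weak convergence, $\liminf\|\Delta z_n\|_{L^2}^2\ge\mathcal E_t(z)$. Comparing with \eqref{limsup} gives $z=1-w_t$, and \eqref{homog} follows.

\medskip\noindent{\it Step 3: A continuity argument.}
Fix $\tau>0$, small in terms of $W_*$. Choose $t_0,t_1$ in \eqref{ends} so close to $t_*$ that $\|v_{n,t}-W_*\|_{L^1(B_1)}\le\tau$ for $t\in[t_0,t_1]$ and large $n$. By Lemma \ref{local},
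\begin{equation}\label{hart}
v_{n,t}(x)\ge(v_{n,t})_{B_s(x)}-Cs^2\qquad\mbox{for }|x|\le3/4,\quad0<s\le1/8.
\end{equation}
Since $\tau$ is small, this gives $v_{n,t}\ge c>0$ on $B_{3/4}\setminus B_{1/2}$. Put
$$
\sigma_{n,t}=\ep_nv_{n,t}^{-\beta}\,{\bf 1}_{B_{3/4}},\qquad M_n(t)=\sup_x\int|x-y|^{2-N}\sigma_{n,t}(y)\,dy.
$$
By \eqref{ends}, \eqref{homog} and \eqref{hart}, $v_{n,t_0}$ has a positive lower bound on $B_{3/4}$ that is uniform for large $n$. Thus $M_n(t_0)\to0$.

For fixed $n$ the function $M_n$ is continuous. Indeed, as $t'\to t$, the domain $\Om_{n,t'}$ is the image of $\Om_{n,t}$ under a diffeomorphism that tends to the identity in $C^2$. Uniqueness of the minimizer of $J$ then gives $v_{n,t'}\to v_{n,t}$ in $L^2$. By \eqref{hart} and the positivity of $v_{n,t}$, the functions $v_{n,t'}$ stay bounded away from zero on $B_{3/4}$. So $\sigma_{n,t'}\to\sigma_{n,t}$ in every $L^q$, $q<\infty$.

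Suppose that $M_n(t)\le\tau$. Then $\|\Gamma*\sigma_{n,t}\|_{C^2(B_{3/4})}\le C\tau$, and $v_{n,t}-W_*-\Gamma*\sigma_{n,t}$ is biharmonic in $B_{3/4}$ with $L^1$ norm at most $C\tau$. Hence
$$
D^2v_{n,t}\ge(2b_*-C\tau)\,{\rm Id}\ge b_*\,{\rm Id}\qquad\mbox{in }B_{1/2}.
$$
If $\xi$ is the minimum point of $v_{n,t}$ on $\overline B_{1/2}$, it follows that $v_{n,t}(x)\ge\frac{b_*}2|x-\xi|^2$ there. Since $\beta<1$, we obtain
$$
M_n(t)\le C\ep_n\sup_x\int_{B_{3/4}}|x-y|^{2-N}\big(1+|y-\xi|^{-2\beta}\big)\,dy\le C_2\ep_n.
$$
For large $n$ we have $C_2\ep_n<\tau$ and $M_n(t_0)\le\tau$. By continuity, $M_n(t_1)\le C_2\ep_n$. Letting $n\to\infty$ shows that $w_{t_1}$ is biharmonic in $B_{3/4}$, contrary to \eqref{ends}.
\end{proof}

\end{document}
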